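\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\transpose}{^{\mathsf{T}}}
\newcommand{\dif}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\VC}{VC}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the minimax learning rates\\
of normal and Ising graphical models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

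\begin{abstract}
Devroye, Mehrabian, and Reddad proved that for normal and Ising models on a
graph with $d$ vertices and $m$ edges, the minimax total variation risk with
$n$ samples has order $\min\{1,\sqrt{(m+d)/n}\}$, and that it has order
$\min\{1,\sqrt{m/n}\}$ for Ising models without an external field. We give a
short proof. All three lower bounds come from one elementary argument, which
needs no packing, no concentration inequality for quadratic forms, and no
pairwise separation of models. The argument also gives the optimal rates for
interactions of any order and for an unknown graph.
\end{abstract}

\tableofcontents

\section{Introduction}

An Ising model is a distribution on $\{-1,1\}^d$ whose log-density is a
quadratic polynomial. A graph records which products $x_ix_j$ may occur in the
polynomial, that is, which spins interact. The same description on $\R^d$ gives
the normal graphical models. How accurately, in total variation distance, can
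such a distribution be learned from $n$ independent samples?

Devroye, Mehrabian, and Reddad~\cite{dmr} answered this question up to constant
factors. Their upper bounds are a quick application of Vapnik--Chervonenkis
theory. The work is in the lower bounds, where they construct exponentially
many models and prove that every two of them are far apart in total variation
and close in relative entropy.

In this note we avoid comparing models in pairs. We give the interactions
random signs and compare the resulting Hamiltonian with its posterior mean. At
each fixed point $x$, the Hamiltonian is a \emph{linear} form in independent
signs, so its size is easy to bound from below. Its posterior mean is much
smaller, since the sample says little about the signs. Every estimator must pay
for the difference. This argument does not involve the graph or the degree of
the polynomial, and it is the same on $\R^d$ as on the hypercube.

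\subsection{Main results}

Let $G=([d],E)$ be a graph on $[d]=\{1,\dots,d\}$ with $m$ edges. We write
$\sR_n(\sF)$ for the minimax risk of a class $\sF$ with $n\ge1$ samples (see
Section~\ref{sec:prelim}), and $a\asymp b$ if $c_1b\le a\le c_2b$ for universal
constants $c_1,c_2>0$.

The class $\sF_G$ of normal graphical models on $G$ consists of the
distributions $\sN(\mu,\Sigma)$ with $\mu\in\R^d$, $\Sigma$ positive definite,
and $(\Sigma^{-1})_{ij}=0$ for all distinct nonadjacent $i,j$.

\begin{thm}[Normal models~\cite{dmr}]\label{thm:normal}
We have $\sR_n(\sF_G)\asymp\min\{1,\sqrt{(m+d)/n}\}$.
\end{thm}

Our lower bound uses only zero-mean normals, so this subclass has the same
rate. The lower bound given for it in~\cite{dmr} has $m$ in place of $m+d$.

The class $\sI_G$ of Ising models on $G$ consists of the distributions on
$\{-1,1\}^d$ with probabilities proportional to
\[
\exp\Big\{\sum_{\{i,j\}\in E}w_{ij}x_ix_j+\sum_{i=1}^d h_ix_i\Big\},
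\qquad w_{ij},h_i\in\R .
\]
Those with external field $h=0$ form the subclass $\sI'_G$.

\begin{thm}[Ising models~\cite{dmr}]\label{thm:ising}
We have
\begin{enumerate}[label=(\roman*)]
\item $\sR_n(\sI_G)\asymp\min\{1,\sqrt{(m+d)/n}\}$;
\item $\sR_n(\sI'_G)\asymp\min\{1,\sqrt{m/n}\}$.
\end{enumerate}
\end{thm}

At no extra cost we prove this for interactions of arbitrary order
(Proposition~\ref{prop:ising}), which answers the first open problem
of~\cite{dmr}.

Finally, let $\sF_{d,m}$ and $\sI_{d,m}$ be the unions of the classes $\sF_G$
and $\sI_G$, respectively, over all graphs on $[d]$ with $m$ edges. Their rates
were found in~\cite{dmr} up to a factor of $\sqrt{\log d}$. A change of prior
in our proof removes this factor.

\begin{thm}\label{thm:unknown}
If $1\le m\le\binom d2$, then
\[
\sR_n(\sF_{d,m})\asymp\sR_n(\sI_{d,m})\asymp
\min\bigg\{1,\sqrt{\frac{d+m\log(d^2/m)}{n}}\bigg\}.
\]
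\end{thm}

Section~\ref{sec:prelim} contains definitions and the standard tools for the
upper bounds. The new argument is in Section~\ref{sec:lower}. We deduce
Theorems~\ref{thm:normal} and~\ref{thm:ising} in Sections~\ref{sec:normal}
and~\ref{sec:ising}. Section~\ref{sec:unknown}, on which nothing else depends,
proves Theorem~\ref{thm:unknown}, and Section~\ref{sec:discussion} lists some
questions.

\subsection{Related work}

The closest work is~\cite{dmr}, whose lower bounds apply Fano's lemma to a
Gilbert--Varshamov code. For normals, that proof imports a lower bound on the
total variation distance between two normals~\cite{barsov,dmr-tv}, and takes
the term $\sqrt{d/n}$ from Acharya, Jafarpour, Orlitsky, and
Suresh~\cite{acharya}. For Ising models, it derives the pairwise estimates from
the Hanson--Wright inequality through a series of moment bounds, and treats the
external field separately. We use none of these ingredients. We do keep
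from~\cite{dmr} the proof of the upper bounds, the choice of interactions
$\pm\delta$, and the idea of approximating a density by one plus its
Hamiltonian. The determinant estimate in Section~\ref{sec:normal-lower} also
appears in~\cite{dmr-tv}. Both papers use, as we do, the classical device of
bounding a first moment from below through the second and fourth moments; they
apply it to quadratic forms in $x$, and we apply it to linear forms in the
signs.

Our other tools are also familiar. Averaging over a hypercube of models goes
back to Assouad~\cite{assouad}, and bounding a Bayes risk through mutual
information is a standard method~\cite{polyanskiy-wu}. It is folklore that the
posterior mean is optimal up to a factor of two when the loss is a norm. Our
bound on the posterior mean is the Donsker--Varadhan change of measure, used in
the manner of Russo and Zou~\cite{russo-zou} and Xu and
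Raginsky~\cite{xu-raginsky}. Essentially the same inequality underlies the
proof of Chang's lemma by Impagliazzo, Moore, and Russell~\cite{imr}. Our
contribution is to combine these tools so that the pairwise estimates become
unnecessary.

For normals on the complete graph, Ashtiani et al.~\cite{ashtiani} gave another
proof of the optimal lower bound, based on a random packing. For Ising models
on an unknown tree, Boix-Adser\`a, Bresler, and Koehler~\cite{chowliu} proved
the optimal lower bound of order $\sqrt{d\log(d)/n}$, which already shows that
the logarithm in Theorem~\ref{thm:unknown} is needed for $\sI_{d,d-1}$.

\section{Preliminaries}\label{sec:prelim}

Let $\nu$ be the standard normal distribution on $\R^d$ or the uniform
distribution on $\{-1,1\}^d$. Densities, integrals, and the norms $\|\cdot\|_p$
are taken with respect to $\nu$ unless we say otherwise. The total variation
distance $\TV(f,g)=\|f-g\|_1/2$ is not affected by this choice of reference
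measure. We write $|v|$ for the Euclidean norm of a vector, and $c$ for a
positive universal constant that may change from line to line.

An \emph{estimator} is an integrable function $\hat f$, not necessarily a
density, computed from independent samples $X_1,\dots,X_n$ with density $f$.
The \emph{minimax risk} of a class $\sF$ of densities is
\[
\sR_n(\sF)=\inf_{\hat f}\,\sup_{f\in\sF}\,\E\TV(\hat f,f).
\]
Our lower bounds hold for the risk averaged over a fixed prior, so they extend
to randomized estimators by conditioning on the random seed.

A family $\sA$ of sets \emph{shatters} a finite set $T$ if every subset of $T$
has the form $A\cap T$ with $A\in\sA$. The largest size of a shattered set is
the \emph{VC-dimension} $\VC(\sA)$. The following textbook form of the uniform
law of large numbers is the only result that we quote in proving
Theorems~\ref{thm:normal} and~\ref{thm:ising}. It is used for the upper bounds
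alone.

\begin{thm}[{\cite[Theorem~8.3.23]{vershynin}}]\label{thm:vc}
Let $P_n$ be the empirical measure of $n$ independent samples from a
distribution $P$. If $\sA$ is a countable family of measurable sets with
$\VC(\sA)\le D$, where $D\ge1$, then
$\E\sup_{A\in\sA}|P_n(A)-P(A)|\le c\sqrt{D/n}$.
\end{thm}

The next two facts are due to Yatracos~\cite{yatracos} (see
also~\cite{devroye-lugosi}) and Dudley~\cite{dudley}, respectively. We include
their short proofs.

\begin{lem}\label{lem:upper}
Let $\sF$ be a class of densities and let $D\ge1$.
\begin{enumerate}[label=(\roman*)]
\item If the sets $\{f>g\}$, $f,g\in\sF$, form a family of VC-dimension at most
$D$, then $\sR_n(\sF)\le c\min\{1,\sqrt{D/n}\}$.
\item If $V$ is a vector space of real functions of dimension $D$, then the
sets $\{v>0\}$, $v\in V$, form a family of VC-dimension at most $D$.
\end{enumerate}
In particular, the bound in (i) holds if $\log f\in V$ for all $f\in\sF$.
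\end{lem}

\begin{proof}
(i) Take an $L^1$-dense sequence $(g_i)$ in $\sF$, and let $\Delta(g)$ be the
supremum of $|\int_A g-P_n(A)|$ over the sets $A=\{g_i>g_j\}$. Then
\[
\TV(g_i,g_j)=\int_{\{g_i>g_j\}}(g_i-g_j)\le\Delta(g_i)+\Delta(g_j).
\]
Let $\hat f$ be the first $g_i$ with $\Delta(g_i)\le\inf_j\Delta(g_j)+1/n$. The
inequality $\TV(\hat f,g)\le2\Delta(g)+1/n$ holds for every $g=g_j$, and hence,
by continuity, for the true density $f$. Theorem~\ref{thm:vc} bounds
$\E\Delta(f)$, and $\TV(\hat f,f)\le1$ always.

(ii) Given points $x_0,\dots,x_D$, there are numbers $a_j$, at least one of
them positive, such that $\sum_j a_jv(x_j)=0$ for all $v\in V$. No $v\in V$ is
positive at exactly those $x_j$ with $a_j>0$, since the sum would then be
positive.
\end{proof}

\section{A lower bound for exponential families}\label{sec:lower}

Given functions $\phi_1,\dots,\phi_k$, with $k\ge1$, and a vector
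$\theta\in\R^k$, define the Hamiltonian, the log-partition function, and, when
the latter is finite, the density
\[
H_\theta=\sum_{i=1}^k\theta_i\phi_i,\qquad
\Lambda(\theta)=\log\int e^{H_\theta},\qquad
f_\theta=e^{H_\theta-\Lambda(\theta)} .
\]
Let $S$ be uniformly distributed on $\{-1,1\}^k$.

\begin{prop}\label{prop:lower}
Let $\sF$ be a class of densities, and suppose that
\begin{enumerate}[label=(\alph*)]
\item $1,\phi_1,\dots,\phi_k$ are orthonormal in $L^2(\nu)$, and
$\|\phi_i\|_1\ge1/2$ for all $i$;
\item whenever $kt^2\le1/8$, we have $\E\Lambda(tS)\le kt^2$, and
$f_{ts}\in\sF$ for all $s\in\{-1,1\}^k$.
\end{enumerate}
Then $\sR_n(\sF)\ge\frac1{2000}\min\{1,\sqrt{k/n}\}$.
\end{prop}

The function $\Lambda$ controls both the error of the approximation
$f_\theta\approx1+H_\theta$ and the information in one sample.

\begin{lem}\label{lem:partition}
If $\int H_\theta=0$ and $\Lambda(\theta),\Lambda(2\theta)$ are finite, then
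\[
\|f_\theta-1-H_\theta\|_1\le2\Lambda(\theta)
\qquad\text{and}\qquad
\int f_\theta\log f_\theta\le\Lambda(2\theta).
\]
\end{lem}

\begin{proof}
The function $u=f_\theta-1-\log f_\theta$ is nonnegative and has integral
$\Lambda(\theta)$, so $\Lambda(\theta)=\|u\|_1\ge0$. The first bound follows
because $f_\theta-1-H_\theta=u-\Lambda(\theta)$. For the second, Jensen's
inequality gives
$\int f_\theta\log f_\theta\le\log\int f_\theta^2
=\Lambda(2\theta)-2\Lambda(\theta)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Fix $0<r\le1/6$, and put $\delta=r/\sqrt k$ and $\theta=\delta S$. By (b),
\begin{equation}\label{eq:partition}
\E\Lambda(\theta)\le r^2\qquad\text{and}\qquad\E\Lambda(2\theta)\le4r^2 .
\end{equation}
Given $S$, draw the sample $X=(X_1,\dots,X_n)$ from $f_\theta$, and let
$M=M(X)=\E\{S\mid X\}$. Let $\hat f$ be any estimator. It suffices to bound its
average risk $\rho=\E\TV(\hat f,f_\theta)$ from below.

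\medskip\noindent
\emph{Step 1: comparison with the posterior mean.}
Put $g=\hat f-1$. Lemma~\ref{lem:partition} and \eqref{eq:partition} give
$\E\|H_\theta-g\|_1\le2\rho+2r^2$. Since
$H_{\delta M}-g=\E\{H_\theta-g\mid X\}$, Jensen's inequality gives the same
bound for $\E\|H_{\delta M}-g\|_1$. By orthonormality,
$\|H_{\delta M}\|_1\le\|H_{\delta M}\|_2=\delta|M|$. Adding these three bounds,
\begin{equation}\label{eq:triangle}
\E\|H_\theta\|_1\le4\rho+4r^2+\delta\E|M| .
\end{equation}

\medskip\noindent
\emph{Step 2: the Hamiltonian is large.}
For $a\in\R^k$, the sum $Y=a\cdot S$ has $\E Y^2=|a|^2$ and $\E Y^4\le3|a|^4$.
H\"older's inequality $(\E Y^2)^3\le(\E|Y|)^2\,\E Y^4$ thus yields Khintchine's
bound $\E|Y|\ge|a|/2\ge\sum_i|a_i|/(2\sqrt k)$. Take $a_i=\delta\phi_i(x)$ and
integrate over $x$ to get
\begin{equation}\label{eq:large}
\E\|H_\theta\|_1\ge\frac{\delta}{2\sqrt k}\sum_{i=1}^k\|\phi_i\|_1\ge\frac r4 .
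\end{equation}

\medskip\noindent
\emph{Step 3: the posterior mean is small.}
Let $\E_0$ denote expectation when $X$ has law $\nu^n$ and is independent of
$S$. Relative to this product law, the actual law of $(S,X)$ has density
$L=\prod_{j=1}^nf_\theta(X_j)>0$. As $M$ is a fixed function of $X$ and
$\cosh t\le e^{t^2/2}$,
\begin{equation}\label{eq:change}
\E\big\{e^{S\cdot M-|M|^2/2}/L\big\}
=\E_0 e^{S\cdot M-|M|^2/2}
=\E_0\prod_{i=1}^k e^{-M_i^2/2}\cosh M_i\le1 .
\end{equation}
By Jensen's inequality, $\E\{S\cdot M-|M|^2/2\}\le\E\log L$. Conditioning on
$X$ shows that the left side is $\E|M|^2/2$. The right side is
$n\E\int f_\theta\log f_\theta$, which is at most $4nr^2$ by
Lemma~\ref{lem:partition} and \eqref{eq:partition}. Hence $\E|M|^2\le8nr^2$,
and so
\begin{equation}\label{eq:small}
\delta\E|M|\le3r^2\sqrt{n/k}.
\end{equation}

\medskip
Now let $\eps=\min\{1,\sqrt{k/n}\}$. By \eqref{eq:triangle}, \eqref{eq:large},
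and \eqref{eq:small},
\[
4\rho\ge\frac r4-\big(4+3\sqrt{n/k}\,\big)r^2\ge\frac r4-\frac{7r^2}{\eps}.
\]
The choice $r=\eps/56$ gives $\rho\ge\eps/1792$.
\end{proof}

\section{Learning normal graphical models}\label{sec:normal}

In this section $\nu=\sN(0,I)$.

\subsection{Proof of the upper bound in Theorem~\ref{thm:normal}}

The logarithm of each density in $\sF_G$ is a linear combination of $1$, the
monomials $x_i$ and $x_i^2$ for $i\in[d]$, and the monomials $x_ix_j$ for
$\{i,j\}\in E$. Apply Lemma~\ref{lem:upper} with $D=m+2d+1\le3(m+d)$. \qed

\subsection{Proof of the lower bound in Theorem~\ref{thm:normal}}
\label{sec:normal-lower}

We apply Proposition~\ref{prop:lower} to the $k=m+d$ functions
\[
\phi_{ij}(x)=x_ix_j\quad(\{i,j\}\in E),\qquad
\phi_i(x)=(x_i^2-1)/\sqrt2\quad(i\in[d]).
\]
Together with $1$ they are orthonormal. We have $\|\phi_{ij}\|_1=2/\pi>1/2$
and, since $\phi_i$ has mean zero,
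\[
\|\phi_i\|_1=\frac1{\sqrt\pi}\int_{-1}^1(1-t^2)e^{-t^2/2}\dif t
=\frac{2}{\sqrt{\pi e}}>\frac12 .
\]
This verifies (a).

For (b), let $|\theta|^2\le1/8$. Write
$H_\theta(x)=(x\transpose Wx-\tr W)/2$, where the symmetric matrix $W$ has
entries $\theta_{ij}$ on the edges, $\sqrt2\,\theta_i$ on the diagonal, and $0$
elsewhere. Its eigenvalues satisfy
$\sum_i\lambda_i^2=\tr(W^2)=2|\theta|^2\le1/4$. So $I-W$ is positive definite,
and $f_\theta$ is the density of $\sN(0,(I-W)^{-1})$, which belongs to $\sF_G$.
The Gaussian integral $\int e^{x\transpose Wx/2}\dif\nu(x)=\det(I-W)^{-1/2}$
and the inequality $-\log(1-t)\le t+t^2$ for $|t|\le1/2$ give
\[
\Lambda(\theta)=\frac12\sum_{i=1}^d\big(-\log(1-\lambda_i)-\lambda_i\big)
\le\frac12\sum_{i=1}^d\lambda_i^2=|\theta|^2 .
\]
Taking $\theta=ts$ with $s\in\{-1,1\}^k$ verifies (b). \qed

\section{Learning Ising graphical models}\label{sec:ising}

In this section $\nu$ is uniform on $\{-1,1\}^d$. Theorem~\ref{thm:ising}
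follows from the next proposition: take $\sE=E\cup\{\{1\},\dots,\{d\}\}$ for
part~(i), and $\sE=E$ for part~(ii).

\begin{prop}\label{prop:ising}
Let $\sE$ be a family of $k$ distinct nonempty subsets of $[d]$, and put
$\phi_A(x)=\prod_{i\in A}x_i$. Let $\sI(\sE)$ be the class of densities
proportional to $\exp\{\sum_{A\in\sE}\theta_A\phi_A\}$ with $\theta_A\in\R$.
Then $\sR_n(\sI(\sE))\asymp\min\{1,\sqrt{k/n}\}$.
\end{prop}

\begin{proof}
If $k=0$, the class has one member and its risk is zero. Let $k\ge1$. The upper
bound is Lemma~\ref{lem:upper} with $D=k+1\le2k$. For the lower bound we use
Proposition~\ref{prop:lower}. The functions $1$ and $\phi_A$, $A\in\sE$, are
orthonormal and take only the values $\pm1$, so (a) holds. Every $f_\theta$
lies in $\sI(\sE)$, and by Jensen's inequality,
\[
\E\Lambda(tS)\le\log\int\E e^{H_{tS}}=k\log\cosh t\le kt^2/2,
\]
so (b) holds.
\end{proof}

\section{Proof of Theorem~\ref{thm:unknown}}\label{sec:unknown}

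The argument is the same for $\sF_{d,m}$ and $\sI_{d,m}$.

For the upper bound we take a union over pairs of graphs, as in~\cite{dmr}.
There are $N\le(ed^2/m)^m$ graphs. By Lemma~\ref{lem:upper}(ii), the sets
$\{f>g\}$ lie in a union of $N^2$ families, each of VC-dimension at most
$D=2m+2d+1$. Sauer's lemma~\cite{sauer} says that such a family has at most
$\sum_{i\le D}\binom\ell i$ distinct intersections with a set of size $\ell$.
If the union shatters this set, then
\[
2^\ell\le N^2\sum_{i=0}^{\ell}\binom\ell i2^{D-i}=N^2\,2^D(3/2)^\ell .
\]
Thus $\ell\le c(D+\log N)\le c(d+m\log(d^2/m))$, and Lemma~\ref{lem:upper}(i)
applies.

A lower bound of order $\min\{1,\sqrt{d/n}\}$ follows by fixing one graph. Put
$q=\lfloor\binom d2/m\rfloor\ge1$ and $\beta=\log(2q)$. Since
$d^2/m\le8q\le e^{3\beta}$, it remains to prove a lower bound of order
$\min\{1,\sqrt{m\beta/n}\}$.

Choose $mq$ distinct monomials $x_ix_j$, $i<j$, as the functions $\phi$, and
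split them into $m$ blocks of size $q$. Let $S\in\{-1,0,1\}^{mq}$ have exactly
one nonzero entry in each block, with all positions and signs uniform and
independent. We repeat the proof of Proposition~\ref{prop:lower} with this $S$
and with $\delta=r/\sqrt m$. Given its support, $S$ is a uniform sign vector on
the $m$ edges of a graph. By Sections~\ref{sec:normal} and~\ref{sec:ising},
$f_\theta$ is therefore in our class, and \eqref{eq:partition} and
\eqref{eq:large} hold. So does \eqref{eq:triangle}, as the $mq$ monomials are
orthonormal.

Only Step~3 changes. For $|t|\le1$, the power series of $\cosh$ gives
\[
\cosh(\beta t)-1\le t^2(\cosh\beta-1)=t^2\tanh(\beta/2)\sinh\beta
\le t^2\beta q/2 .
\]
Hence, for $v\in[-1,1]^{mq}$, with the product running over the blocks $B$,
\[
\E e^{\beta S\cdot v}=\prod_B\Big(\frac1q\sum_{i\in B}\cosh(\beta v_i)\Big)
\le\prod_B\Big(1+\frac\beta2\sum_{i\in B}v_i^2\Big)\le e^{\beta|v|^2/2}.
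\]
In place of \eqref{eq:change} we obtain
$\E\{e^{\beta(S\cdot M-|M|^2/2)}/L\}\le1$, and thus $\E|M|^2\le8nr^2/\beta$.
This gives \eqref{eq:small} with $m\beta$ in place of $k$, and the proof ends
as before. \qed

\section{Discussion}\label{sec:discussion}

We close with two questions.

\begin{enumerate}[label=\textit{\arabic*.}]
\item \textit{Other exponential families.} Lemma~\ref{lem:upper} bounds the
risk of a $k$-parameter exponential family by $c\sqrt{k/n}$, and
Proposition~\ref{prop:lower} gives a sufficient condition for this to be sharp.
The assumption $\|\phi_i\|_1\ge1/2$ excludes normalized indicators of rare
events. Is there a weaker condition that is also necessary? This is a special
case of the question in~\cite{dmr} on the tightness of the VC bound.

\item \textit{Computation.} The estimator of Lemma~\ref{lem:upper} searches the
whole class. Polynomial-time estimators are known for Ising models under
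further assumptions; see Daskalakis, Kandiros, and Yao~\cite{dky} and the
references there. For which families $\sE$ can the rate in
Proposition~\ref{prop:ising} be attained efficiently?
\end{enumerate}

\end{document}
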